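\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sS}{\sigma_\mathrm{S}}
\newcommand{\PS}{P_\mathrm{S}}

\begin{document}

\title{Lifetime of solitary waves in strongly nonlocal random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how long a bright soliton of width $\sS$ survives when its nonlinearity and a white noise are both filtered by an exponential response of range $\sigma$. An analytical lifetime was known only for $\sigma\ll\sS$, where it equals $1/C(0)$, the inverse autocorrelation of the filtered noise. We treat the opposite regime rigorously, with no mean field or adiabatic approximation. For every noise strength, the power stays concentrated on the scale $\sS$ for a time at least of order $(\sigma/\sS)^3/C(0)$. At fixed power and fixed $C(0)$ we obtain matching upper and lower bounds: the $1/e$ lifetime has the exact order $(\sigma/\sS)^{11/3}\propto\sigma^{11/9}$, and the rescaled mean beam profile converges to a parameter-free limit. In an explicit range of weak noise the soliton broadens exponentially, and we find the exact rate. For multiplicative noise, in the same normalization, the lifetime grows at least like $(\sigma/\sS)^7$.
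\end{abstract}
\maketitle

\section{Introduction}

Self-trapped beams in nematic liquid crystals and other nonlocal media are described by a nonlinear Schr\"odinger equation (NLS) whose potential is a spatial average of the intensity~\cite{Conti}. Such media fluctuate, and a soliton responds in two ways. It moves as a whole, as in the Gordon--Haus effect~\cite{GH}, and it deforms and loses power. Folli and Conti~\cite{Folli} showed that nonlocality suppresses the random motion. Noise-induced breathing and decay have been simulated and debated~\cite{Petrovic,Assanto}, and Bolis \emph{et al.}~\cite{Bolis} reproduced measured beam fluctuations and losses with a model of correlated director noise.

The dependence of the lifetime on the nonlocal length $\sigma$ was investigated by Maucher, Krolikowski and Skupin~\cite{MKS}. They computed the time $t_\mathcal{H}$ at which the mean Hamiltonian vanishes. For $\sigma$ much smaller than the soliton width $\sS$, they derived by a mean field argument that the soliton power decays with lifetime $t_{1/e}=1/C(0)$, and they proposed this as a lower estimate in general. For larger $\sigma$ their information on $t_{1/e}$ is numerical. It was obtained at fixed $C(0)$ and displayed with a guide to the eye $\propto(\sigma/\sS)^2$.

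On the mathematical side, the energy and variance identities of the stochastic NLS are well established~\cite{dBD,Fannjiang}. Modulation theory under small noise is available for trapped condensates~\cite{dBF} and for Korteweg--de Vries solitons~\cite{WH,HZ}. These theories keep the deterministic equation fixed. In the strongly nonlocal limit the soliton widens and its internal motion slows down as the noise becomes smoother, so estimates uniform in $\sigma$ are required. We know of no derivation of the lifetime in this limit.

Here we prove lifetime laws for the two full nonlocal models of Ref.~\cite{MKS}. Our starting point is that only differences of the random force across the beam can heat it. This idea is familiar in stellar dynamics as tidal heating~\cite{Spitzer}, where it also leads to estimates of exponential expansion~\cite{LiuLi}. For the exponential response it takes an exact form: the heating rate is proportional to the interaction energy plus its virial. To bound the lifetime from above, we show that the beam converges to a cloud of inertial particles in a rough random force. Related particle models occur in turbulence~\cite{Bec}, and classical limits in rough deterministic potentials were studied in Ref.~\cite{ED}.

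Section~\ref{sec:add} treats additive noise. It introduces the scales and the internal energy, and then gives the lifetime (Theorem~\ref{th:life}, the main result) and the broadening law. Section~\ref{sec:mult} treats multiplicative noise, and Sec.~\ref{sec:concl} concludes. The longer derivations are in the appendices.

\section{Strongly nonlocal medium with additive noise}\label{sec:add}

The first model of Ref.~\cite{MKS} is
\begin{equation}
i\partial_t\psi+\partial_{xx}\psi+\left[R*(|\psi|^2+\epsilon)\right]\psi=0,\qquad R(x)=\frac{e^{-|x|/\sigma}}{2\sigma}.
\label{model}
\end{equation}
The centered Gaussian noise satisfies $\av{\epsilon(x,t)\epsilon(x',t')}=n^2\delta(x-x')\delta(t-t')$, where $\av{\cdot}$ is the ensemble average. The product is taken in the Stratonovich sense, so the power $P=\int|\psi|^2\dd x$ is conserved. The filtered noise $R*\epsilon$ has autocorrelation $C(0)=n^2/4\sigma$.

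The initial state is the fundamental soliton, that is, a positive, symmetric decreasing minimizer of the Hamiltonian at power $P$. Its intensity falls to $1/e$ of the peak at $x=\sS$. With $X$ the barycenter of $|\psi|^2$, we measure the guided power by
\begin{equation}
\PS(t)=\int_{|x-X|\le2.5\sS}|\psi|^2\dd x,\qquad
\hat P_\mathrm{S}(t)=\sup_y\int_{|x-y|\le2.5\sS}|\psi|^2\dd x .
\end{equation}
The first quantity is the one used in Ref.~\cite{MKS}. The second follows the core of the beam even if distant radiation displaces the barycenter. They agree at $t=0$. Let $t_{1/e}\le\hat t_{1/e}$ be the first times at which their averages reach $\PS(0)/e$.

\subsection{Natural scales}

We define
\begin{equation}
\ell=\Big(\frac{2\sigma^2}{P}\Big)^{1/3},\qquad L=\frac{\sigma}{\ell}=\Big(\frac{P\sigma}{2}\Big)^{1/3},\qquad
\alpha=\frac{n^2}{PL^2}=\frac{8C(0)L}{P^2},
\end{equation}
and the two times
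\begin{equation}
t_*=\frac{\ell^2}{\alpha}=\frac{P\sigma^2}{n^2}=\frac{L^3}{2C(0)},\qquad
T=\frac{\ell^2}{\alpha^{1/3}}=\frac{\sigma^{11/9}}{(4P)^{1/9}C(0)^{1/3}} .
\end{equation}
Substituting $\psi=\sqrt{P/\ell}\,e^{iPt/2\sigma}u(x/\ell,t/\ell^2)$ gives
\begin{equation}
\dd u=i(\partial_{xx}u-\phi u)\dd t+i\sum_ke_ku\circ\dd B_k,\qquad \phi=v*\rho,\qquad v(x)=L(1-e^{-|x|/L}),
\label{scaled}
\end{equation}
where $\rho=|u|^2$ and $\int\rho=1$. The $B_k$ are independent Brownian motions, and $e_k=\sqrt{\alpha/2}\,(L-v)*\varphi_k$ for a real orthonormal basis $\varphi_k$ of $L^2(\mathbb R)$.

Formulas involving $u$ use the scaled variables, in which the window has half-width $w=2.5\sS/\ell$. Named times such as $t_*$, $T$ and $t_{1/e}$ are in the original units. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, and $\lesssim$ for an inequality up to an absolute constant.

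The function $v$ is subadditive, tends to $|x|$ as $L\to\infty$, and obeys
\begin{equation}
0\le xv'\le v\le\min(|x|,L),\qquad v-xv'\le v^2/L,\qquad v(x)\ge|x|/2\ \text{ for }|x|\le L.
\label{vprop}
\end{equation}
The second inequality reduces to $1-s\le e^{-s}$.

Let $\bar p=\mathrm{Im}\int u^*\partial_xu\,\dd x$ be the momentum and put $\Pi=-i\partial_x-\bar p$. The \emph{internal energy} is
\begin{equation}
E=K+V,\qquad K=\|\Pi u\|^2,\qquad V=\frac12\iint v(x-y)\rho(x)\rho(y)\,\dd x\dd y .
\end{equation}
Up to an additive constant, it is the Hamiltonian in the frame of the barycenter. The quantity $2V$ measures the beam width: it is the mean distance between two points of the beam, saturated at $L$. The scaled soliton $Q_L$ minimizes $E$. Its values carry the subscript $0$, so $E\ge E_0$ always. We will also use $\|\partial_x|u|\|^2\le K$ and its consequence $\|\rho\|_\infty\le\sqrt K$.

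The following facts are proved in App.~\ref{app:sol}.

\begin{lemma}\label{lem:sol}
We have $E_0<1$. As $L\to\infty$, $Q_L$ converges in $L^2$ and uniformly to the ground state $Q_\infty$ for $v=|x|$. Moreover, $\int x^2Q_L^2\dd x$ stays bounded and $w\to w_\infty\in(0,\infty)$. There is $\delta_0>0$ such that, for all large $L$, the inequality $E\le E_0+\delta_0$ implies $\hat P_\mathrm{S}\ge0.9\,\PS(0)$.
\end{lemma}

In particular, $L$ is asymptotically a constant multiple of the degree of nonlocality $\sigma/\sS$.

\subsection{Internal energy}

Let $j=\mathrm{Re}(u^*\Pi u)$ be the current relative to the barycenter, and set
\[
I=\int(x-X)^2\rho\,\dd x,\qquad J=\int(x-X)j\,\dd x,\qquad S=\frac12\iint(x-y)v'(x-y)\rho(x)\rho(y)\,\dd x\dd y .
\]
Then $0\le S\le V$ and $|J|\le\sqrt{IK}$. For all $\alpha$ and $L$ we have the exact laws (App.~\ref{app:bal})
\begin{equation}
\dd E=\alpha(V+S)\dd t+\dd M,\qquad \frac{\dd I}{\dd t}=4J,\qquad \frac{\dd\av J}{\dd t}=\av{2K-S},
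\label{balance}
\end{equation}
where $M$ is a martingale whose quadratic variation satisfies $\dd[M]\le2\alpha E^2\dd t$. Since $V+S\le2E$, it follows that
\begin{equation}
\av E\le E_0e^{2\alpha t},\qquad \av{E^2}\le E_0^2e^{6\alpha t}.
\label{Ebound}
\end{equation}

These laws also control single realizations. At a minimum point $y$ of $\phi$ we have $v(a)\int_{|x-y|>a}\rho\le\phi(y)\le2V$ for all $a>0$. The process $e^{-2\alpha t}E$ is a positive supermartingale. By the maximal inequality, with probability at least $1-\delta$,
\begin{equation}
\sup_y\int_{|x-y|\le a}\rho\,\dd x\ \ge\ 1-\frac{2e^{2\alpha t}}{\delta\,v(a)}\qquad\text{for all }t\ge0,\ a>0 .
\end{equation}

It is useful to compare this with the criterion $t_\mathcal H$. The full Hamiltonian, $E+\bar p^2-L/2$, grows on average at the rate $\alpha L/2$, so $t_\mathcal H=(1-2E_0/L)t_*$. At that time $\av E$ is still below $e^2$, whereas unbinding the beam requires $E\ge L/2$. All but a fraction $O(1/L)$ of the energy supplied has gone into rigid motion.

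A measure of deformation alone is the time $t_E$ at which $\av E$ has doubled. For $L\ge1$ and every noise strength,
\begin{equation}
\tfrac12(\ln2)\,t_*\le t_E\le128\,t_* .
\label{tE}
\end{equation}
The lower bound follows from Eq.~(\ref{Ebound}). For the upper bound, note that before $t_E$ the event $E\le4$ has probability at least $1/2$. On this event $\rho\le2$, so pairs with $|x-y|>1/8$ have weight at least $1/2$, and $V\ge1/64$. Hence $\dd\av E/\dd t\ge\alpha/128$.

\subsection{Soliton lifetime}

When $\alpha$ is large, the decay is described by a particle system. For $m\ge2$ let $\mathbb H=\{x\in\mathbb R^m:\sum_ix_i=0\}$. Functions on $\mathbb H$ are extended to $\mathbb R^m$ so as to be invariant under a common shift of all coordinates. On $\mathbb H\times\mathbb H$ consider the generator
\begin{equation}
\mathcal G=2q\cdot\nabla_x-\frac12\sum_{i,l}|x_i-x_l|\,\partial_{q_i}\partial_{q_l}.
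\label{gen}
\end{equation}
It describes $m$ particles, seen from their center of mass, in a force field that is white in time and Brownian in space. Initially $q=0$, and the positions are $m$ independent samples from $Q_\infty^2$ minus their mean. In App.~\ref{app:lim} we prove the following.

\begin{proposition}\label{prop:lim}
This diffusion exists and is unique in law. Let $L,\alpha\to\infty$ in any manner. Draw $m$ points independently from $\rho$ at the physical time $\tau T$ and subtract their mean. Their ensemble averaged law converges weakly to the law of $x(\tau)$. Moreover, for every $a>0$,
\begin{equation}
\int_0^\infty\mathrm{Prob}\big(|x_1(\tau)-x_2(\tau)|\le a\big)\,\dd\tau<\infty .
\label{occ}
\end{equation}
\end{proposition}

\begin{theorem}\label{th:life}
There are absolute constants $c,c',L_0,\alpha_0>0$ such that the following holds for $L\ge L_0$.

(a) For every noise strength,
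\begin{equation}
\hat t_{1/e}\ge c\max(t_*,T)\ge\frac{cL^3}{2C(0)} .
\label{lower}
\end{equation}

(b) If $\alpha\ge\alpha_0$, then
\begin{equation}
cT\le t_{1/e}\le\hat t_{1/e}\le c'T .
\end{equation}
Furthermore, $\av{\hat P_\mathrm{S}(\tau T)}\ge cP(1+\tau)^{-3}$ for all $\tau\ge0$.

(c) As $L,\alpha\to\infty$, the mean centered profile $\av{\rho(x+X)}\dd x$ at the physical time $\tau T$ converges weakly to a probability measure $\nu_\tau$. This measure is the limit, as $m\to\infty$, of the law of $x_1(\tau)$.
\end{theorem}

At fixed $P$ and $C(0)$, both $L$ and $\alpha$ diverge as $\sigma\to\infty$. Part (b) therefore determines the exact order of the lifetime, with the definition and normalization of Ref.~\cite{MKS}:
\begin{equation}
t_{1/e}\asymp\frac{\sigma^{11/9}}{P^{1/9}C(0)^{1/3}}\asymp\frac{(\sigma/\sS)^{11/3}}{P^{4/3}C(0)^{1/3}} .
\label{main}
\end{equation}
Here $\asymp$ means that the ratio lies between two positive absolute constants. Taking $\alpha=\alpha_0$, where $T\asymp t_*$, shows that the exponent $3$ in Eq.~(\ref{lower}) is the best possible for a bound uniform in the noise strength. The last statement of (b) shows that $\av{\hat P_\mathrm{S}}$ does not decay exponentially.

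\emph{Proof.} We begin with the bound by $t_*$. By Eq.~(\ref{Ebound}) and Markov's inequality,
\[
\mathrm{Prob}(E-E_0>\delta_0)\le(e^{2\alpha t}-1)/\delta_0 .
\]
This is at most $0.1$ while $\alpha t$ is below a small constant. Lemma~\ref{lem:sol} then gives $\av{\hat P_\mathrm{S}}\ge0.81\,\PS(0)$. Thus $\hat t_{1/e}\ge ct_*$, which proves (a) for $\alpha\le1$.

Now let $\alpha\ge1$. Put $\hbar=\alpha^{-1/3}$ and write the scaled time as $t=\hbar\tau$, so that the physical time is $\tau T$. Set $y=\av I^{1/2}$ and $z=\hbar^2\av E$. Since $2V\le\sqrt{2I}$, Eq.~(\ref{balance}) gives
\[
\dd y/\dd\tau\le2\sqrt z,\qquad \dd z/\dd\tau\le\sqrt2\,y .
\]
Comparison with $y=A(1+\tau)^3$, $z=A(1+\tau)^4$, for a large constant $A$, yields
\begin{equation}
\av I^{1/2}\lesssim(1+\tau)^3,\qquad \hbar^2\av E\lesssim(1+\tau)^4 .
\label{mom}
\end{equation}

Choose a smooth $\chi$ with $0\le\chi\le1$ and compact support in $(-w_\infty,w_\infty)$, such that $\int\chi Q_\infty^2>0.9\int_{|x|\le w_\infty}Q_\infty^2$. The continuity equation gives
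\[
\Big|\frac{\dd}{\dd\tau}\int\chi(x-X)\rho\,\dd x\Big|=2\hbar\Big|\int\chi'(x-X)j\,\dd x\Big|\le2\|\chi'\|_\infty\hbar\sqrt K .
\]
For large $L$ and $\tau\le1$, Eq.~(\ref{mom}) thus implies $\av{\PS}\ge(0.8-\mathrm{const}\cdot\tau)\PS(0)$. Hence $t_{1/e}\ge cT$, which also completes (a).

For the upper bound, any two points of one window are at most $2w$ apart. Therefore
\[
\av{\hat P_\mathrm{S}/P}^2\le\Big\langle\iint_{|x-y|\le2w}\rho(x)\rho(y)\,\dd x\dd y\Big\rangle .
\]
By Proposition~\ref{prop:lim}, the upper limit of the right side as $L,\alpha\to\infty$ is at most $\mathrm{Prob}(|x_1(\tau)-x_2(\tau)|\le2w_\infty)$. By Eq.~(\ref{occ}), there is a time $\tau=c'$ at which this probability is smaller than $e^{-2}(\int_{|x|\le w_\infty}Q_\infty^2)^2$. So $\hat t_{1/e}\le c'T$ for all large $L$ and $\alpha$.

The interval $|x-X|\le2\sqrt I$ carries at least $3/4$ of the power and is covered by at most $1+2\sqrt I/w$ windows. Jensen's inequality gives $\av{\hat P_\mathrm{S}}\ge\frac34P(1+2\av I^{1/2}/w)^{-1}$, and Eq.~(\ref{mom}) completes (b).

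Finally, the mean of $m$ samples from $\rho$ differs from $X$ by $(\av I/m)^{1/2}$ in root mean square. By Eq.~(\ref{mom}) this tends to zero uniformly in $L$ and $\alpha$, and the profiles are tight. For bounded Lipschitz test functions we may therefore interchange the limit $m\to\infty$ with the limit of Proposition~\ref{prop:lim}. This proves (c). $\square$

\subsection{Broadening in weak noise}

For $\alpha\ll1$ the time $t_*$ spans many diffraction lengths. In this case we can replace the bounds (\ref{Ebound}) and (\ref{tE}) by an exact growth law.

\begin{theorem}\label{th:weak}
Let $L\ge L_0$ and $1/L\le\alpha\le1$, and put $\Delta=\alpha^{1/3}+(\alpha L)^{-1}$. For $\alpha t\le\tau_0$,
\begin{equation}
\av{E(t)}=E_0e^{4\alpha t/3}+O(\Delta),\qquad
\alpha\int_0^t\left[\av{V(s)}-V_0e^{4\alpha s/3}\right]\dd s=O(\Delta),
\end{equation}
with constants depending only on $\tau_0$.
\end{theorem}

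Thus, for $1/L\ll\alpha\ll1$, the internal energy and the time-smoothed beam width grow at the physical rate $4n^2/(3P\sigma^2)$. In particular $t_E/t_*\to\frac34\ln2$.

\emph{Proof.} The main difficulty is to rule out that the energy collects in a faint, fast tail of the beam. This is done in App.~\ref{app:tail}, where we show that
\begin{equation}
\alpha|\av J|+\av{V-S}=O(\Delta).
\label{tail}
\end{equation}
Let $Y=\av E+\frac23\alpha\av J$, so that $Y(0)=E_0$. Equation~(\ref{balance}) gives
\[
\frac{\dd Y}{\dd t}=\frac{4\alpha}3\av E-\frac\alpha3\av{V-S}=\frac{4\alpha}3Y+O(\alpha\Delta),
\]
and the first claim follows. Equations~(\ref{balance}) and (\ref{tail}) also give $2\alpha\int_0^t\av V\dd s=\av E-E_0+O(\Delta)$. The soliton satisfies the virial relation $2K_0=S_0$, so $E_0=\frac32V_0+O(\Delta)$. This yields the second claim. $\square$

\section{Strongly nonlocal medium with multiplicative noise}\label{sec:mult}

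In the second model of Ref.~\cite{MKS}, the potential in Eq.~(\ref{model}) is replaced by $R*[(1+\epsilon)|\psi|^2]$. After scaling we obtain Eq.~(\ref{scaled}) with
\[
e_k=\sqrt{\beta/2}\,(L-v)*(\rho\varphi_k),\qquad\beta=\alpha P^2/\ell^2 .
\]
The heating law is again exact (App.~\ref{app:bal}):
\begin{equation}
\frac{\dd\av E}{\dd t}=\beta\av\Theta,\qquad
\Theta=\frac14\iiint\left[v'(x-z)-v'(y-z)\right]^2\rho(x)\rho(y)\rho(z)^2\,\dd x\dd y\dd z .
\label{multheat}
\end{equation}
With the threshold used for this model in Ref.~\cite{MKS}, let $\hat t_{75\%}$ be the first time at which $\av{\hat P_\mathrm{S}}=0.75\,\PS(0)$.

\begin{theorem}\label{th:mult}
For all sufficiently large $L$, uniformly in the noise strength,
\begin{equation}
\hat t_{75\%}\gtrsim t_E\asymp\frac{\ell^2}{\beta}=\frac{2^{2/3}\sigma^{10/3}}{P^{5/3}n^2}.
\end{equation}
\end{theorem}

At fixed $P$ and $n^2/4\sigma$, the lifetime therefore grows at least like $\sigma^{7/3}\propto(\sigma/\sS)^7$. This exceeds the additive lifetime (\ref{main}) by a factor growing like $\sigma^{10/9}$.

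\emph{Proof.} Since $|v'|\le1$, the variance of $v'(\cdot-z)$ under $\rho$ is at most one. Hence $\Theta\le\frac12\int\rho^2\le\frac12\sqrt E$, and
\[
\av E^{1/2}\le E_0^{1/2}+\beta t/4 .
\]
As $1/64\le E_0<1$, this gives $t_E\gtrsim\ell^2/\beta$. Markov's inequality and Lemma~\ref{lem:sol}, used as in Theorem~\ref{th:life}, give $\hat t_{75\%}\gtrsim\ell^2/\beta$.

If $z$ lies between $x$ and $y$, the squared bracket in Eq.~(\ref{multheat}) is at least $4e^{-|x-y|/L}$. With $F(x)=\int_{-\infty}^x\rho$, the Cauchy--Schwarz inequality then gives
\[
\Theta\ge\iint\frac{e^{-|x-y|/L}}{|x-y|}\,[F(x)-F(y)]^2\rho(x)\rho(y)\,\dd x\dd y .
\]
Pairs with $|F(x)-F(y)|\ge1/2$ have weight $1/4$. If $E\le4$ and $L\ge128$, pairs with $|x-y|>128$ have weight at most $2V/v(128)\le1/8$. So $\Theta$ exceeds a positive constant on the event $E\le4$. Before $t_E$ this event has probability at least $1/2$, and therefore $t_E\lesssim\ell^2/\beta$. $\square$

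\section{Conclusions}\label{sec:concl}

We have derived lifetime laws for strongly nonlocal solitons directly from the stochastic field equation. For additive noise, the lower estimate $1/C(0)$ is improved by a factor of order $(\sigma/\sS)^3$ at every noise strength. At fixed power and autocorrelation the lifetime has the exact order $(\sigma/\sS)^{11/3}$. In that limit self-focusing only sets the initial profile, and the beam is pulled apart by differences of the random force. For weaker noise the beam broadens at the rate $4n^2/(3P\sigma^2)$. Multiplicative noise is asymptotically much less destructive.

The lifetime laws are asymptotic and their constants are not optimized. For the values $P=4$ and $C(0)=1/20$ of Ref.~\cite{MKS} one has $\alpha=L/40$, and $\sigma=3$ corresponds to $L\approx1.8$. Our results thus do not contradict the simulations there, but they show that the quadratic trend cannot persist. We have not proved an upper bound on the power lifetime for $\alpha<\alpha_0$, or for multiplicative noise. In those cases our two-sided results concern the internal energy and, in Theorem~\ref{th:weak}, the width.

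\appendix

\section{Derivation of the soliton properties}\label{app:sol}

We prove Lemma~\ref{lem:sol} by a compactness argument of the type introduced in Ref.~\cite{CL}. Let $e_\infty$ be the infimum of $E$ for $v=|x|$. A Gaussian density of unit variance shows that $E_0\le e_\infty\le\frac14+\pi^{-1/2}<1$.

Consider normalized states with $L\to\infty$ and $\limsup E\le e_\infty$. Translate each so that $\phi(0)\le2V$. Then $|u|$ is bounded in $H^1$, and $\int_{|x|>a}\rho\le2V/v(a)$. Hence a subsequence of $|u|$ converges in $L^2$ and, by the $H^1$ bound, uniformly. By lower semicontinuity the limit is a minimizer for $v=|x|$.

This minimizer is unique up to translation~\cite{CS}. To see this directly, note that it is positive by the Euler--Lagrange equation. Write $\rho=g(F)$, where $F=\int_{-\infty}^x\rho$. The energy becomes $\int_0^1[\frac14g'^2+F(1-F)/g]\,\dd F$, which is strictly convex in $g$.

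For $u=Q_L$ the potential $\phi$ is smallest at the origin, so no translation is needed and $Q_L\to Q_\infty$. The equation $Q''=(\phi-\mu)Q$ holds with $\mu=K_0+2V_0<2$. For $L=\infty$ the potential $\phi$ is strictly convex, so $Q_\infty$ is not constant on any interval. It is therefore strictly decreasing for $x>0$, and $w$ converges to some $w_\infty\in(0,\infty)$.

For $L\ge10$ and $|x|\ge10$, subadditivity gives $\phi(x)\ge v(x)-\phi(0)\ge3$. The maximum principle then yields $Q_L(x)\le\|Q_L\|_\infty e^{10-|x|}$, which bounds the second moment.

If the last assertion of the lemma failed, there would be states with $L\to\infty$, $E-E_0\to0$ and $\hat P_\mathrm{S}<0.9\,\PS(0)$. After translation their moduli converge to $Q_\infty$, which is a contradiction.

\section{Derivation of the balance laws}\label{app:bal}

For additive noise the sums $\sum_ke_k^2$ and $\sum_ke_k'^2$ are finite constants. Also $0\le\phi\le L$ and $|\phi'|\le1$. The It\^o form of Eq.~(\ref{scaled}) thus has locally Lipschitz coefficients on $H^1\cap L^2(x^2\dd x)$, with linear growth when $\|u\|=1$. It has a unique global solution with finite moments in this space. It\^o's formula for the energy, momentum and variance is justified by the usual regularization~\cite{dBD}.

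The deterministic part of Eq.~(\ref{scaled}) conserves $E$ and $\bar p$. It gives
\[
\dot X=2\bar p,\qquad(\partial_t+2\bar p\,\partial_x)\rho=-2\partial_xj,\qquad\dot I=4J,\qquad\dot J=2K-\int x\phi'\rho\,\dd x=2K-S .
\]

The $k$th noise term generates the flow $u\mapsto e^{i\theta e_k}u$, which leaves $\rho$ unchanged. For any functional, the coefficient of $\theta$ along this flow multiplies $\dd B_k$, and the coefficient of $\theta^2$ contributes to the drift. The flow replaces $\Pi$ by $\Pi+\theta b_k$, where $b_k=e_k'-\int\rho e_k'$. Thus $J$ changes linearly in $\theta$ and acquires no drift, while
\begin{equation}
\dd E=\Big(\int b\rho\,\dd x\Big)\dd t+2\sum_k\Big(\int b_kj\,\dd x\Big)\dd B_k,\qquad b=\sum_kb_k^2 .
\label{dE}
\end{equation}

By Parseval's identity, the force correlation is
\[
D(x-y)=\sum_ke_k'(x)e_k'(y)=\frac\alpha2(L-|x-y|)e^{-|x-y|/L}.
\]
Consequently
\begin{equation}
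D(0)-D(x)=\alpha\,d(x),\qquad d=\tfrac12(v+xv'),\qquad 0\le d\le v,
\label{struct}
\end{equation}
and
\begin{equation}
b=2\alpha\,d*\rho-\alpha\int(d*\rho)\rho\,\dd x\le2\alpha\phi,\qquad\int b\rho\,\dd x=\alpha(V+S).
\label{bphi}
\end{equation}
By Cauchy--Schwarz, $\dd[M]/\dd t\le4K\int b\rho\le8\alpha KV\le2\alpha E^2$. This proves Eq.~(\ref{balance}).

For multiplicative noise the $e_k$ depend on $u$ only through $\rho$. The flows are therefore the same, and Eq.~(\ref{dE}) remains valid. Parseval's identity now gives $\int b\rho=\beta\Theta$. The coefficients are locally Lipschitz on $H^1$. The process $H=E+\bar p^2$ has drift at most $\frac\beta2H^{1/2}$ and quadratic variation rate at most $2\beta H^{3/2}$. So the solution is global, $\av{H^2}$ is finite, and Eq.~(\ref{multheat}) follows.

\section{Derivation of the limiting particle dynamics}\label{app:lim}

We prove Proposition~\ref{prop:lim} in three steps.

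\subsection{Two particles}

Take any solution of the martingale problem for $\mathcal G$ with the stated initial law, and any two particles. Their separation $r$ and relative momentum $p$ satisfy $\dd r=2p\,\dd\tau$, where $p$ is a continuous local martingale with $\dd[p]=2|r|\dd\tau$. Almost surely $r(0)\neq0$.

Put $A(\tau)=2\int_0^\tau|r|$. By the Dambis--Dubins--Schwarz theorem~\cite{RY}, $p=p(0)+B(A)$ for a Brownian motion $B$. Since $\dd(r|r|/2)=p\,\dd A$, we get
\begin{equation}
\tfrac12r|r|=\zeta(A),\qquad\zeta(s)=\tfrac12r(0)|r(0)|+\int_0^s[p(0)+B(s')]\,\dd s' .
\label{kolm}
\end{equation}
The pair $(\zeta,\zeta')$, an integrated Brownian motion and its velocity, almost surely never visits the origin when started elsewhere~\cite{McKean}. Hence $(r,p)$ never vanishes, and the zeros of $r$ are isolated. It follows that $A$ is strictly increasing and is determined by $B$ and the initial state through
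\begin{equation}
\tau=\int_0^{A(\tau)}\frac{\dd s}{\sqrt{8|\zeta(s)|}} .
\label{clock}
\end{equation}

The total time spent in $|r|\le a$ is thus at most $\int_0^\infty 1_{|\zeta|\le a^2/2}\,(8|\zeta|)^{-1/2}\dd s$. Given the initial state, $\zeta(s)$ is Gaussian with variance $s^3/3$. The mean of the integrand is therefore at most a constant, depending on $a$, times $\min(s^{-3/4},s^{-3/2})$. This proves Eq.~(\ref{occ}).

\subsection{Uniqueness for $m$ particles}

By Eq.~(\ref{gen}), the covariation rate of $q_i-q_l$ and $q_{i'}-q_{l'}$ is twice the signed overlap of the intervals from $x_l$ to $x_i$ and from $x_{l'}$ to $x_{i'}$.

Let $\tau_1$ be a stopping time. No two particles share both position and momentum. Ordering them by position, and by momentum in case of a tie, therefore gives the order that holds just after $\tau_1$. Let $\tau_2>\tau_1$ be the next time at which two positions coincide.

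On $[\tau_1,\tau_2]$ the $m-1$ gaps between neighbors do not overlap, so their relative momenta are orthogonal martingales. By Knight's theorem~\cite{RY}, on an enlarged probability space the associated Brownian motions are independent of each other and of the past. Equations~(\ref{kolm}) and (\ref{clock}) express the gaps, and hence $\tau_2$, as fixed functions of these Brownian motions and the state at $\tau_1$. This determines the conditional law of the path on $[\tau_1,\tau_2]$. Coincidence times do not accumulate, by the first step. Induction over them proves uniqueness in law.

\subsection{Convergence}

Let $\hbar=\alpha^{-1/3}$ and $t=\hbar\tau$. We use the bounds (\ref{mom}), whose derivation did not involve Proposition~\ref{prop:lim}. For a Schwartz function $f(x,q)=\int_{\mathbb H}g(x,s)e^{is\cdot q}\dd s$ on $\mathbb H\times\mathbb H$, define
\[
W_\tau(f)=\int_{\mathbb H}\dd s\int_{\mathbb R^m}\dd x\,g\,\av\Gamma,\qquad
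\Gamma=\prod_{i=1}^mu(x_i+\hbar s_i/2)\,u^*(x_i-\hbar s_i/2).
\]
Note that $\int|\Gamma|\dd x\le1$.

The distribution $W_\tau$ is the Wigner transform of a positive operator of unit trace on $L^2(\mathbb H)$. This operator is the averaged projector onto $u^{\otimes m}$ with the center of mass traced out. Its second moments in $x$ and $q$ are $(m-1)\av I$ and $(m-1)\hbar^2\av K$, and both are bounded by Eq.~(\ref{mom}). Under such bounds, every limit point as $\hbar\to0$ is a probability measure, and its position and momentum marginals are the weak limits of those of the operators~\cite{LP}.

It\^o's formula gives, in the sense of distributions,
\[
\partial_\tau\av\Gamma=2i\nabla_x\!\cdot\!\nabla_s\av\Gamma-U\av\Gamma-i\hbar\Big\langle\Gamma\sum_i\left[\phi(x_i+\hbar s_i/2)-\phi(x_i-\hbar s_i/2)\right]\Big\rangle,
\]
where
\[
U=\frac{\hbar^3}2\sum_{i,l}s_is_l\iint_{[-1/2,1/2]^2}D\big(x_i-x_l+\hbar(\theta s_i-\theta's_l)\big)\,\dd\theta\dd\theta' .
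\]
We test this equation against $g$ and consider its three terms.

In the first term, the component of $\nabla_x$ along $(1,\dots,1)$ integrates to zero. The remainder gives $W_\tau(2q\cdot\nabla_xf)$. The nonlinear term contributes $O(\hbar^2)$, because $|\phi'|\le1$.

In $U$ we may replace $D$ by $D-D(0)=-\hbar^{-3}d$, because $\sum_is_i=0$. The function $d$ of Eq.~(\ref{struct}) is $1$-Lipschitz and satisfies $\big|d(x)-|x|\big|\le x^2/L$. Hence
\[
U=-\frac12\sum_{i,l}s_is_l|x_i-x_l|+O\Big(\hbar|s|^3+L^{-1}|s|^2\max_{i,l}|x_i-x_l|^2\Big).
\]
The main term corresponds to the second-order part of $\mathcal G$.

It follows that $W_\tau(f)$ is uniformly Lipschitz in $\tau$. Along a subsequence, $W_\tau$ therefore converges for all $\tau$ to a weakly continuous family of probability measures $\mu_\tau$. Since $|W_\tau(f)|\le\int\sup_x|g|\,\dd s$, the convergence extends to test functions with $g$ replaced by $s_is_l|x_i-x_l|g$. We conclude that
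\[
\mu_\tau(f)=\mu_0(f)+\int_0^\tau\mu_{\tau'}(\mathcal Gf)\,\dd\tau' .
\]
At $\tau=0$, Lemma~\ref{lem:sol} gives $\Gamma\to\prod_iQ_\infty^2(x_i)$ in $L^1$ for each $s$. So $\mu_0$ is the prescribed initial law.

We now use the superposition principle~\cite{Trevisan}. It states that a weakly continuous probability solution of a Fokker--Planck equation, whose coefficients are integrable with respect to $\mu_\tau\dd\tau$, consists of the marginals of a solution of the martingale problem. Our coefficients grow linearly and the second moments are bounded, so it applies on every finite interval. This proves existence. By uniqueness, the limit does not depend on the subsequence, and the proposition follows.

\section{Derivation of the tail estimate}\label{app:tail}

We prove Eq.~(\ref{tail}). The noise is too rough for an $H^2$ estimate, so we use a truncated second moment of the one-particle energy $h=\Pi^2+\phi$. For $1\le N\le L$, set
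\[
\Lambda=(h+N)^{-1},\qquad G=(u,h^2\Lambda u)=K+2V-N+N^2(u,\Lambda u).
\]
Split $u=u_1+u_2$, with $u_1=N\Lambda u$ and $u_2=h\Lambda u$. The spectral theorem gives
\[
hu_1=Nu_2,\qquad G=N\|u_2\|^2+\|h^{1/2}u_2\|^2,\qquad\|u_1\|\le1,\qquad\|h^{1/2}u_1\|^2\le\|h^{1/2}u\|^2\le2E .
\]

\subsection{Energy in the tail}

Let $\mathcal Q=\int\phi\,(|\Pi u_1|^2+\phi|u_1|^2)\dd x$. Integrating by parts in $\mathrm{Re}(\phi u_1,hu_1)$ and using $|\phi'|\le1$, we find
\[
\mathcal Q\le\|\phi u_1\|\|hu_1\|+\|\Pi u_1\|\le\tfrac12\mathcal Q+\tfrac12\|hu_1\|^2+\|hu_1\|^{1/2}.
\]
Hence $\mathcal Q\le2\|hu_1\|^2+2\le2NG+2$. The energy in the tail therefore satisfies
\begin{equation}
Z=\int\min(1,\phi/N)\,(|\Pi u|^2+\phi\rho)\,\dd x\le2\mathcal Q/N+2G\le6G+4/N .
\label{Z}
\end{equation}

\subsection{Evolution of $G$}

It\^o's formula applies to $(u,\Lambda u)$, because it is a smooth function of $u\in H^{-1}$, $\bar p\in\mathbb R$ and $\phi\in L^\infty$, and $\phi$ is continuously differentiable in time.

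Write $\dot\phi=(\partial_t+2\bar p\,\partial_x)\phi=-2v'*j$. The deterministic flow contributes to $\dd G/\dd t$ the term
\[
\int\dot\phi\,(|u|^2-|u_1|^2)\,\dd x=N^{-1}\mathrm{Re}\big(h^{1/2}u_1,h^{1/2}(\dot\phi f)\big),\qquad f=u+u_1 .
\]
The measure $v''=2\delta-L^{-1}e^{-|x|/L}$ has total variation $4$. Thus
\[
\|\dot\phi\|_\infty\le2K^{1/2},\qquad\|\partial_x\dot\phi\|\le8\|j\|\le8K^{3/4},\qquad\|f\|_\infty\lesssim E^{1/4}.
\]
Since $\|h^{1/2}(\dot\phi f)\|\le\|\dot\phi\|_\infty\|h^{1/2}f\|+\|\partial_x\dot\phi\|\|f\|_\infty$, this contribution is $\lesssim E^{3/2}/N$.

Along the $k$th noise flow, $h$ becomes $h+\theta A_k+\theta^2b_k^2$, where $A_k=2b_k\Pi-ie_k''$. Expanding the resolvent to second order gives the drift
\[
\int b\,(|u|^2-|u_1|^2)\,\dd x+\sum_k\|\Lambda^{1/2}A_ku_1\|^2 .
\]
By Eq.~(\ref{bphi}), the first term is at most
\[
2\alpha\big(2\|\phi u_1\|\|u_2\|+G\big)\le2\alpha(\mathcal Q/N+2G).
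\]
In the second term, the part $2b_k\Pi$ contributes $\lesssim N^{-1}\int b|\Pi u_1|^2\lesssim\alpha\mathcal Q/N$. For the other part we use $e_k''=-\sqrt{\alpha/2}\,v''*\varphi_k$ and $\Lambda\le(\Pi^2+N)^{-1}$. Regarding $u_1$ as a multiplication operator, we obtain a Hilbert--Schmidt norm:
\[
\sum_k\|\Lambda^{1/2}(u_1e_k'')\|^2\lesssim\alpha\,\|(\Pi^2+N)^{-1/2}u_1\|_{\mathrm{HS}}^2=\frac{\alpha\|u_1\|^2}{2\sqrt N}.
\]
Altogether,
\[
\frac{\dd\av G}{\dd t}\lesssim\alpha\av G+\frac\alpha{\sqrt N}+\frac{\av{E^{3/2}}}N .
\]

Initially $hQ_L=\mu Q_L$ with $\mu<2$, so $G\le4/N$. Choose $N=\min(L,\alpha^{-4/3})$. Then $(\alpha N)^{-1}$, $N^{-1/2}$ and $\alpha\sqrt N$ are all at most $\Delta$. Gronwall's inequality, together with Eqs.~(\ref{Ebound}) and (\ref{Z}), gives $\av Z=O(\Delta)$ for $\alpha t\le\tau_0$.

\subsection{The virial terms}

Subadditivity gives $v(x-y)\le\phi(x)+\phi(y)$. With Eq.~(\ref{vprop}) and $\phi,N\le L$, we obtain
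\[
V-S\le\frac2L\int\phi^2\rho\,\dd x\le2Z .
\]

Next, split $J=\iint(x-y)j(x)\rho(y)\,\dd x\dd y$ at $|x-y|=N$. For $|x-y|\le N$ we have $(x-y)^2\le2Nv(x-y)$. By Cauchy--Schwarz this region contributes at most $\sqrt{4NVK}\le\sqrt NE$. For the other region we use
\[
\int_{|x-y|>N}\rho(y)\,\dd y\le\min(1,2\phi(x)/N),
\]
which bounds its contribution by $2\sqrt{IZ}$. Thus
\[
\alpha\av{|J|}\le\alpha\sqrt N\av E+\alpha^2\av I+\av Z=\alpha^2\av I+O(\Delta).
\]
Finally, $\dd(\alpha^2\av I)/\dd t=4\alpha^2\av J$ and $\alpha^2I_0=O(\Delta)$. Gronwall's inequality gives $\alpha^2\av I=O(\Delta)$, and Eq.~(\ref{tail}) follows.

\end{document}
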